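\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\te}{\mathbf{e}}

\title{The Optimal Error for Finding Planted Cycles in a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A union of disjoint cycles on $\delta n$ unknown vertices is planted in an Erd\H{o}s--R\'enyi graph $\mathcal G(n,\lambda/n)$. Gaudio, Sandon, Xu and Yang showed that almost exact recovery is possible below $\lambda_c=(\sqrt{2\delta}+\sqrt{1-\delta})^{-2}$ and impossible above it, and asked what can be recovered when $\lambda>\lambda_c$. We determine the limit of the minimum reconstruction error for every $\delta\in(0,1]$ and every $\lambda>0$, and we show that belief propagation attains it in nearly linear time. The limit is zero exactly when $\lambda\le\lambda_c$, and partial recovery is possible exactly when $(1-\delta)\lambda<1$. For $\delta<1$ the transition at $\lambda_c$ has infinite order, and we find the constant in the exponent. The main step is to prove that the posterior marginals are asymptotically local. We deduce this from the concavity of the Bethe entropy of $2$-regular subgraphs.
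\end{abstract}

\section{Introduction}

Planted subgraph problems ask when a structure hidden in a random graph can be found, and whether it can be found quickly. For a planted clique these two questions are believed to have different answers (see \cite{AKS}). For sparse structures such as matchings and $k$-factors, the noise level up to which nearly all of the structure can be recovered is now known \cite{DWXY,GSXYfactor}; general criteria on a coarser scale appear in \cite{HL}. Beyond that level less is understood. There are upper and lower bounds on the minimum error \cite{DWXY,GSXYfactor}, exact formulas for the error of particular estimators \cite{MMX,CDL}, and predictions from the cavity method \cite{SSZ,SZ}. For planted cycles we give a full answer to the following question.
\begin{center}
\emph{What is the least possible reconstruction error, and can an efficient algorithm attain it?}
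\end{center}
We use the model of Gaudio, Sandon, Xu and Yang \cite{GSXY}.

\begin{definition}[Planted cycles model]
Fix $\delta\in(0,1]$ and $\lambda>0$, and put $m=\lfloor\delta n\rfloor$. Let $H^*$ be uniform among the $2$-regular subgraphs of $K_n$ with $m$ vertices, and let $G_0\sim\mathcal G(n,\lambda/n)$ be independent of $H^*$. The observation is the simple graph $G=G_0\cup H^*$.
\end{definition}

An estimator is an edge set $\hat H=\hat H(G)$, and its error is
\[
\ell(H^*,\hat H)=|H^*\Delta\hat H|/m .
\]
The empty set has error $1$. As in \cite{GSXY}, \emph{almost exact recovery} means $\E\ell=o(1)$, and \emph{partial recovery} means $\E\ell\le1-\Omega(1)$. Put
\[
\lambda_c=\frac1{(\sqrt{2\delta}+\sqrt{1-\delta})^2}.
\]
The main theorem of \cite{GSXY} says that almost exact recovery is impossible for $\lambda>\lambda_c$ and possible in polynomial time for $\lambda<\lambda_c$. Their algorithm takes time $O(n^{3+\log(2+\lambda)})$. For $\delta=1$, it is known that almost exact recovery is also possible at $\lambda_c=1/2$ and that partial recovery is possible for every constant $\lambda$ \cite{GSXYfactor}. For $\delta<1$, the case $\lambda=\lambda_c$ is not covered by \cite{GSXY}. That paper asks whether partial recovery is possible for constant $\lambda>\lambda_c$, what the optimal error is, and whether it can be attained efficiently.

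\subsection{Main results}

Throughout, $a=(1-\delta)\lambda$ and $\kappa=\sqrt{2\delta/\lambda}$. For a list $x=(x_1,\dots,x_d)$, let
\begin{equation}\label{eq:F}
F(x)=\frac{s_1(x)}{a+s_2(x)},\qquad s_1(x)=\sum_i x_i,\qquad s_2(x)=\sum_{i<j}x_ix_j .
\end{equation}
Inputs and outputs lie in $[0,\infty]$, and infinite values are handled by continuity (see Lemma~\ref{lem:messages}). \emph{Belief propagation} (BP) computes messages on the directed edges of $G$ by
\[
x^0_{u\to v}=\kappa,\qquad x^{t+1}_{u\to v}=F\big((x^t_{w\to u})_{w\sim u,\ w\ne v}\big),
\]
and outputs $\hat H_t=\{uv\in G: x^t_{u\to v}\,x^t_{v\to u}>1\}$. One round takes $O(n+|E(G)|)$ arithmetic operations.

The error is described by a distributional recursion. Set $X_0=Y_0=\kappa$ and
\begin{equation}\label{eq:RDE}
X_{t+1}\overset{d}{=}F(X_t,Y_{t,1},\dots,Y_{t,N}),\qquad
Y_{t+1}\overset{d}{=}\begin{cases}F(Y_{t,1},\dots,Y_{t,N})&\text{with probability }1-\delta,\\
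F(X_t,X_t',Y_{t,1},\dots,Y_{t,N})&\text{with probability }\delta.\end{cases}
\end{equation}
Here $N\sim\Poi(\lambda)$, $X_t'$ is a copy of $X_t$, the $Y_{t,i}$ are copies of $Y_t$, and all of these are independent. We will see that $X_t$ converges in law to a variable $X$ with values in $(0,\infty]$. With $X'$ an independent copy of $X$, define
\[
\ell_t=\E\min\Big\{1,\frac1{X_tX_t'}\Big\},\qquad \ell^*=\ell^*(\lambda,\delta)=\E\min\Big\{1,\frac1{XX'}\Big\}.
\]

\begin{theorem}[The optimal error]\label{thm:main}
Let $\delta\in(0,1]$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] We have $\ell_t\downarrow\ell^*$. If $t=o(\log n)$, then $\ell(H^*,\hat H_t)-\ell_t\to0$ in $L^1$ as $n\to\infty$.
\item[(ii)] For every sequence of estimators $\hat H$ and every $\eta>0$, we have $\Prob\big(\ell(H^*,\hat H)\le\ell^*-\eta\big)\to0$.
\end{enumerate}
Consequently $\inf_{\hat H}\E\,\ell(H^*,\hat H)\to\ell^*$, and $\lceil\log\log n\rceil$ rounds of BP attain this limit.
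\end{theorem}

Thus there is no gap between statistical and computational limits at any noise level, and a linear-time algorithm comes within any fixed distance of the optimum. The next theorem gives the phase diagram.

\begin{theorem}[Both thresholds]\label{thm:phases}
With the convention $1/0=\infty$,
\[
\ell^*=0\ \text{ if }\lambda\le\lambda_c,\qquad
0<\ell^*<1\ \text{ if }\lambda_c<\lambda<\frac1{1-\delta},\qquad
\ell^*=1\ \text{ if }\lambda\ge\frac1{1-\delta}.
\]
Moreover, $\ell_t\le\kappa^{-1}(\lambda/\lambda_c)^t$ for all $t$.
\end{theorem}

A phase of partial recovery therefore exists for every $\delta$. For $\delta<1$ it ends at a finite value of $\lambda$, namely the percolation threshold of the background graph on the unplanted vertices. The way in which the error leaves zero also distinguishes $\delta<1$ from $\delta=1$.

\begin{theorem}[The order of the transition]\label{thm:critical}
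Fix $\delta$, and let $\lambda=(1+\eps)\lambda_c$ with $\eps\downarrow0$. If $\delta=1$, then $\ell^*=\Theta(\eps^2)$. If $\delta<1$, then
\[
\ell^*=\exp\Big(-\frac{\pi\log(1+r)}{\sqrt{r\eps}}+O\big(\log\tfrac1\eps\big)\Big),\qquad\text{where } r=\sqrt{\frac{2\delta}{1-\delta}} .
\]
\end{theorem}

The proofs do not use the theorems of \cite{GSXY,GSXYfactor}, so they also give a new derivation of the threshold $\lambda_c$.

\begin{remark}
All three theorems hold when $H^*$ is a uniformly random single cycle of length $m$. We use only three properties of the prior. It is uniform on a family of $2$-regular graphs with $m$ edges that is closed under relabeling. The family has $\binom nm m!\,n^{O(1)}$ members. With high probability $H^*$ has at most $\log^2n$ cycles.
\end{remark}

\begin{remark}
The threshold $1/(1-\delta)$ is specific to the Hamming error $\ell$. Theorem~\ref{thm:local} below also shows that the minimum mean squared error of the edge indicators, divided by $m$, tends to $\E[1/(1+XX')]$. This is less than $1$ for every $\lambda$.
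\end{remark}

\subsection{Analytical and algorithmic innovations}

The recursion \eqref{eq:F} is the BP recursion for counting circuits of Marinari, Monasson and Semerjian \cite{MMS}, with the weight per edge that the model dictates. For planted $k$-factors, BP was studied heuristically in \cite{SZ}. It is routine to show that BP is the best \emph{local} estimator. The difficulty is to exclude a better global one. The usual approach reveals the truth on the boundary of a large ball and shows that this does not help. It fails here, since by parity the boundary determines which edges inside the ball are planted. Locality of the posterior has been proved by other means for a geometric matching model \cite{FWY}.

\paragraph{Entropy comparison}
Let $p$ be the vector of posterior edge marginals and $q$ the vector of BP marginals. For a Bethe entropy $\mathcal S$, which is a sum of one term per vertex, we prove that
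\[
\E\,\mathcal S(q)-o(n)\ \le\ \Ent(H^*\mid G)\ \le\ \E\,\mathcal S(p)+o(n).
\]
The first inequality comes from counting graphs with given local statistics, as in Bordenave and Caputo \cite{BC}. The second holds for every law on the $2$-regular subgraphs of a locally tree-like graph. Now $q$ is the conditional expectation of $p$ given the neighborhood, and $\mathcal S$ is concave. So Jensen's inequality is asymptotically tight. Its equality case shows that $p$ and $q$ can differ only along isolated infinite paths of undecided edges, and the limiting tree has no such paths.

\paragraph{Diagonal dominance}
For matchings, concavity of the Bethe entropy is due to Vontobel \cite{Vontobel}, and asymptotic exactness on tree-like graphs is well known \cite{BN,Salez,DJ}. The general framework of Salez \cite{Salez} rests on negative association. That property fails for the constraint ``degree $0$ or $2$''. We replace it by the fact that the covariance matrix at a vertex is diagonally dominant under all external fields. This one inequality gives both the concavity and the entropy upper bound. It reflects the half-plane property of $1+s_2$; see \cite{Wagner} for that property and \cite{AASV} for its link with influence bounds. Our proof of the inequality is a direct calculation.

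\paragraph{Linearizing the recursion}
We locate $\lambda_c$ by following $\E X_t^{-1/2}$, a Bhattacharyya parameter of the kind used in coding theory \cite{RU}. Near $\lambda_c$ we linearize \eqref{eq:RDE} and use a cosine test function, in the spirit of Brunet and Derrida \cite{BD}. For planted matchings with exponential weights, a transition of infinite order was predicted in \cite{SSZ} and proved in \cite{DWXY}, with the exponent determined up to a constant factor.

\subsection{Organization}
Section~\ref{sec:tree} analyzes BP and proves Theorem~\ref{thm:main}(i). Section~\ref{sec:entropy} proves that the posterior is local and deduces Theorem~\ref{thm:main}(ii). Section~\ref{sec:thresholds} proves Theorems~\ref{thm:phases} and~\ref{thm:critical}, and Section~\ref{sec:discussion} lists what remains open. We write $\Ent$ for Shannon entropy in nats and $h$ for the binary entropy function.

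\section{The limiting tree and proof of achievability}\label{sec:tree}

Call the edges of $H^*$ red and the other edges of $G$ blue, and let $\sigma_e$ be the indicator that $e$ is red. Write $\partial v$ for the list of edges at $v$. Edges and children are always listed in an independent uniformly random order.

The local limit of the colored graph is the following tree $T$ with root $o$. Every vertex has $\Poi(\lambda)$ children attached by blue edges. A vertex below a red edge also has one child attached by a red edge. The root, and each vertex below a blue edge, has two such children with probability $\delta$ and none otherwise. Conditioning on $T$ will mean conditioning on the uncolored tree.

\begin{lemma}\label{lem:coupling}
Let $t=o(\log n)$. The colored balls of radius $t$ around two independent uniform vertices of $G$ can be coupled with the first $t$ generations of two independent copies of $T$ so that they agree with probability $1-o(1)$. Hence, if $f_n(v)$ is a function of the colored ball of radius $t$ around $v$ and $|f_n(v)|\le\deg v$, then $\frac1n\sum_vf_n(v)-\E f_n(o)\to0$ in $L^2$.
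\end{lemma}

The proof is standard and is given in Appendix~\ref{app:coupling}. Let $P$ and $Q$ be the laws of the uncolored tree below a red edge and below a blue edge, and let $P_t$ and $Q_t$ be the laws of their first $t$ generations. Put $\bar d=\lambda+2\delta$. A \emph{typical edge} $\te$ is red with probability $2\delta/\bar d$ and blue otherwise. It carries independent trees at its two ends, of law $P$ if it is red and of law $Q$ if it is blue. The Mecke formula for the Poisson distribution gives, for any nonnegative function $f$ of the colored tree seen from an edge,
\begin{equation}\label{eq:typical}
\E\sum_{e\in\partial o}f(e)=\bar d\;\E f(\te).
\end{equation}

\begin{lemma}\label{lem:messages}
On $G$ and on $T$ all BP messages are well defined. They lie in $(0,\infty]$ on red edges and in $[0,\infty)$ on blue edges. On $T$, the message $x^t_{u\to v}$ equals $\kappa P_t/Q_t$ evaluated at the tree on the side of $u$. As $t\to\infty$, the messages on $T$ converge almost surely. The limits $x_{u\to v}$ lie in the same ranges and satisfy the BP recursion.
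\end{lemma}

\begin{proof}
Write $x_i=y_i/z_i$ with $y_i,z_i\ge0$ not both zero. Clearing denominators gives $F=\mathsf N/\mathsf D$, where
\[
\mathsf N=\sum_iy_i\prod_{k\ne i}z_k,\qquad \mathsf D=a\prod_kz_k+\sum_{i<j}y_iy_j\prod_{k\ne i,j}z_k .
\]
Suppose that the inputs lie in the stated ranges. If the output edge is red, exactly one input is red, and the corresponding term of $\mathsf N$ is positive. If the output edge is blue, either two inputs are red, or none is and $a>0$. In both cases a term of $\mathsf D$ is positive. So the output lies in the stated range, and $F$ is continuous at such inputs.

Consider a tree of depth at most $t+1$ whose root has subtrees $T_1,\dots,T_d$. Take $y_i=\kappa P_t(T_i)$ and $z_i=Q_t(T_i)$. Summing over the positions of the red children, we find that this tree has probabilities
\begin{equation}\label{eq:PQ}
P_{t+1}=\frac{e^{-\lambda}\lambda^{d}}{d!}\cdot\frac{\mathsf N}{\lambda\kappa},\qquad Q_{t+1}=\frac{e^{-\lambda}\lambda^{d}}{d!}\cdot\frac{\mathsf D}{\lambda}.
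\end{equation}
The formula for the messages follows by induction. By martingale convergence, $P_t/Q_t$ converges in $[0,\infty]$ almost surely under both laws. The limit is positive under $P$ and finite under $Q$. The recursion passes to the limit by continuity.
\end{proof}

Thus $X_t$ and $Y_t$ in \eqref{eq:RDE} are distributed as the messages on red and blue edges. They have limits $X=X_\infty$ and $Y=Y_\infty$, which satisfy \eqref{eq:RDE} with $t=\infty$. Realized on the tree, $1/X_t$ is a nonnegative supermartingale. Since messages are likelihood ratios, for all $t\le\infty$ and $f\ge0$ we have
\begin{equation}\label{eq:change}
\lambda\,\E[f(Y_t);\,Y_t>0]=\beta\,\E[f(X_t)/X_t;\,X_t<\infty],\qquad \beta:=\lambda\kappa=\sqrt{2\delta\lambda}.
\end{equation}
Define
\[
q^t_{uv}=\frac{x^t_{u\to v}x^t_{v\to u}}{1+x^t_{u\to v}x^t_{v\to u}},
\]
and define $q_{uv}$ on $T$ in the same way from the limiting messages. The prior odds that $\te$ is red are $\kappa^2$. So $q^t_\te$ is the probability that $\te$ is red given $t$ generations at each end, and $q_\te$ is this probability given the whole tree. Similarly, let $x_1,\dots,x_d$ be the limiting messages into $o$. The terms of $\mathsf D$ in \eqref{eq:PQ} show that, given $T$, the set of red edges at $o$ has the law with
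\begin{equation}\label{eq:root}
\text{weight } a \text{ on }\emptyset,\qquad\text{weight } x_ix_j\text{ on }\{i,j\}.
\end{equation}
As before, denominators are cleared if a message is infinite. The vector of marginals of this law is $q_{\partial o}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The rule $\hat H_t$ declares an edge red when $q^t_e>1/2$. By \eqref{eq:typical}, the expected number of misclassified edges at $o$ is
\begin{equation}\label{eq:bayes}
\bar d\;\E\min\{q^t_\te,1-q^t_\te\}=\bar d\;\E\Big[\sigma_\te\min\Big\{1,\frac{1-q^t_\te}{q^t_\te}\Big\}\Big]=2\delta\,\ell_t .
\end{equation}
This is a Bayes risk, so it is nonincreasing in $t$. By bounded convergence it tends to $2\delta\ell^*$. The number $|H^*\Delta\hat H_t|$ is half the sum over $v$ of the number of misclassified edges at $v$. Lemma~\ref{lem:coupling} completes the proof.
\end{proof}

\section{Entropy bounds to prove optimality}\label{sec:entropy}

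In this section we show that the posterior marginals agree with those of BP, even in the presence of a small amount of side information.

\begin{theorem}\label{thm:local}
Let $W=W_n$ be any discrete random variable, possibly depending on $G$ and $H^*$, with $\Ent(W)=o(n)$. Let $p_e=\Prob(e\in H^*\mid G,W)$. Then
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\frac1n\,\E\sum_{e\in G}|p_e-q^t_e|=0 .
\]
Moreover, $\frac1n\Ent(H^*\mid G)\to\E\Psi(q_{\partial o})$, with $\Psi$ as in \eqref{eq:Psi}.
\end{theorem}

\subsection{The Bethe entropy at a vertex}

Let $\Omega_d$ be the set of vectors in $\{0,1\}^d$ of weight $0$ or $2$, and let $\cP_d$ be its convex hull. A \emph{tilted law} is a law on $\Omega_d$ of the form
\[
b(\tau)\propto\ind\{\tau\in\cF\}\,e^{\theta\cdot\tau},
\]
where $\theta\in\mathbb R^d$ and $\cF$ is a face of $\cP_d$, possibly $\cP_d$ itself. Every tilted law is a limit of tilted laws with full support. We use the following standard facts about finite exponential families \cite[Chapter~3]{WJ}, applied to each face.
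\begin{itemize}
\item Each $p$ in the relative interior of $\cF$ is the mean of exactly one tilted law $b_p$, and the support of $b_p$ is $\Omega_d\cap\cF$. Put $\Phi(p)=\Ent(b_p)$.
\item Every law $b'$ on $\Omega_d$ with mean $p$ satisfies $-\E_{b'}\log b_p=\Phi(p)$. So $\Phi(p)$ is the largest entropy of a law with mean $p$.
\item $\Phi$ is smooth on the relative interior of $\cF$. Its second derivative at $p$ in a direction $w$ parallel to $\cF$ is $-\sup_u(2u\cdot w-u^\top Cu)$, where $C$ is the covariance matrix of $b_p$.
\end{itemize}
The function $\Phi$ is concave and upper semicontinuous on a polytope, and hence continuous \cite[Theorem~10.2]{Rock}. Define
\begin{equation}\label{eq:Psi}
\Psi(p)=\Phi(p)-\frac12\sum_{i=1}^dh(p_i).
\end{equation}
Then $\Psi$ is continuous on $\cP_d$ and $|\Psi|\le d$.

\begin{lemma}\label{lem:dominance}
The covariance matrix $C$ of every tilted law satisfies $\sum_{j\ne i}|C_{ij}|\le C_{ii}$ for all $i$. Suppose that $d\ge3$. If the support is all of $\Omega_d$, these inequalities are strict. If the support is the set of all vectors of weight $2$, then $C_{ij}<0$ for all $i\ne j$.
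\end{lemma}

\begin{proof}
The case $d\le2$ is immediate. For $d\ge3$, by taking limits, it suffices to treat the two supports named in the lemma. Fix $i$, put $y_j=e^{\theta_j}$, and evaluate $s_1$ and $s_2$ at $(y_j)_{j\ne i}$. For $j\ne i$ let
\[
u_j=y_j/s_1,\qquad v_j=y_j(s_1-y_j)/s_2 .
\]
Then $\sum u_j=1$ and $\sum v_j=2$. Also $v_j>u_j$, because $s_2<y_j(s_1-y_j)+(s_1-y_j)^2=s_1(s_1-y_j)$. Now
\[
C_{ij}/C_{ii}=b(\tau_j=1\mid\tau_i=1)-b(\tau_j=1\mid\tau_i=0)=u_j-\vartheta v_j ,
\]
where $\vartheta=s_2/(1+s_2)$ in the case of full support and $\vartheta=1$ in the case of weight $2$. The function $\vartheta\mapsto\sum_j|u_j-\vartheta v_j|$ is convex. It equals $1$ at $\vartheta=0$ and at $\vartheta=1$, and its slope at $0$ is $-2$. So it is less than $1$ on $(0,1)$. All the claims follow.
\end{proof}

Call a face \emph{simple} if it is cut out by equations of the forms $p_i=0$, $p_i=1$ and $\sum_ip_i=2$. The law \eqref{eq:root} is a tilted law on a simple face: zero messages impose $p_i=0$, infinite messages impose $p_i=1$, and $a=0$ imposes $\sum_ip_i=2$. Call a coordinate $i$ of a point $q$ \emph{undecided} if $0<q_i<1$. If $q$ is in the relative interior of a simple face, then under $b_q$ the undecided coordinates range over all vectors of weight $0$ or $2$, or all vectors of weight $2$, or all vectors of weight $1$. Their number is never one.

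\begin{lemma}\label{lem:concave}
The function $\Psi$ is concave on $\cP_d$. Let $q$ lie in the relative interior of a simple face, and let $p$ be a random point of $\cP_d$ with $\E p=q$ and $\E\Psi(p)=\Psi(q)$. Then almost surely one of the following holds:
\begin{enumerate}
\item[(a)] $p=q$;
\item[(b)] $q$ has exactly two undecided coordinates $i$ and $j$, we have $|p_i-q_i|=|p_j-q_j|$, and all other coordinates of $p$ and $q$ agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a point in the relative interior of any face, with covariance matrix $C$, and a direction $w$ parallel to that face. Only undecided coordinates are involved, and we sum over these. The second derivative of $-\frac12\sum_i h(p_i)$ is $\frac12\sum_iw_i^2/C_{ii}$. Choosing $u_i=w_i/(2C_{ii})$ in the formula for the second derivative of $\Phi$ gives
\begin{align}
-\partial_w^2\Psi&\ge2\sum_iC_{ii}u_i^2-u^\top Cu\notag\\
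&=\sum_i\Big(C_{ii}-\sum_{j\ne i}|C_{ij}|\Big)u_i^2+\sum_{i<j}|C_{ij}|\big(u_i-\operatorname{sgn}(C_{ij})u_j\big)^2 .\label{eq:hessian}
\end{align}
This is nonnegative by Lemma~\ref{lem:dominance}. By continuity, $\Psi$ is concave on all of $\cP_d$.

Let $\cF$ be the face with $q$ in its relative interior. Since $\E p=q$, we have $p\in\cF$ almost surely. If $q$ has no undecided coordinate, then $\cF$ is a point. If it has two, then $\cF$ is a segment with direction $(1,\pm1)$ in those coordinates, and (b) holds.

Suppose that it has at least three. We claim that \eqref{eq:hessian} is positive at $q$ for every $w\ne0$. For weights $0$ or $2$, the first sum is positive by Lemma~\ref{lem:dominance}. For weight $2$ or weight $1$, all $C_{ij}$ with $i\ne j$ are negative; in the latter case $C_{ij}=-q_iq_j$. The second sum then vanishes only if $u_i=-u_j$ for all $i\neq j$, which forces $u=0$. This proves the claim. Together with concavity, it gives $\Psi(p)<\Psi(q)+\partial_{p-q}\Psi(q)$ for every $p\in\cF\setminus\{q\}$. Taking expectations gives (a).
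\end{proof}

\subsection{The upper bound}

The next bound is deterministic. For a finite graph $G$, let $c_t(G)$ be the number of edges $uv$ such that the vertices within distance $t$ of $\{u,v\}$ do not induce a tree.

\begin{proposition}\label{prop:upper}
Let $G=(V,E)$ be a finite graph. Let $\nu$ be a law on the subsets of $E$ in which all degrees are $0$ or $2$, and let $p$ be its vector of edge marginals. For $\eta\in(0,1/2)$ and $t\ge0$, put $\zeta=2(1-\eta^2)^t\log(1/\eta)$. Then
\[
\Ent(\nu)\le\sum_{v\in V}\Psi(p_{\partial v})+\big(h(\eta)-\log(1-\eta)+\zeta\big)|E|+c_t(G)\log(1/\eta).
\]
\end{proposition}

\begin{proof}
Give each vertex $v$ its own vector $\tau_v=(\tau_{v,e})_{e\in\partial v}$, with law $b_v=b_{p_{\partial v}}$. We glue these vectors together softly. Let $E'=\{e:\eta\le p_e\le1-\eta\}$. For $e\in E'$, put $\pi_e(1)=p_e$, $\pi_e(0)=1-p_e$ and
\[
\Gamma_e(s,s')=\eta+(1-\eta)\frac{\ind\{s=s'\}}{\pi_e(s)}\in[\eta,1/\eta].
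\]
For $A\subseteq E'$, define a probability measure
\[
\nu_A(\tau)=\frac1{Z_A}\prod_{v}b_v(\tau_v)\prod_{e=uv\in A}\Gamma_e(\tau_{u,e},\tau_{v,e}).
\]
Regard $\nu$ as a law on configurations with $\tau_{u,e}=\tau_{v,e}$ for every edge $e=uv$. Then $-\E_\nu\log b_v=\Phi(p_{\partial v})$ and $\E_\nu\log\Gamma_e\ge\log(1-\eta)+h(p_e)$. Also $h(p_e)\le h(\eta)$ for $e\notin E'$. Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
\Ent(\nu)\le-\E_\nu\log\nu_{E'}\le\log Z_{E'}+\sum_v\Psi(p_{\partial v})+\big(h(\eta)-\log(1-\eta)\big)|E| .
\end{equation}
We have $Z_\emptyset=1$, and we add the edges of $E'$ one at a time. For $e\notin A$, the ratio $Z_{A\cup\{e\}}/Z_A=\E_{\nu_A}\Gamma_e$ is at most $1/\eta$. It remains to show that its logarithm is at most $\zeta$ when the vertices within distance $t$ of $e=uv$ induce a tree.

Condition on the variables at all vertices outside this tree. For $w$ in the tree, let $f$ be the edge from $w$ towards $e$, with $f=e$ if $w\in\{u,v\}$. Let $\tilde b_w$ be the law of $\tau_w$ when only $w$, its descendants and the conditioned variables are kept. Summing out the descendants shows that
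\[
\tilde b_w(\tau_w)\propto b_w(\tau_w)\exp\Big(\sum_{g\in\partial w\setminus\{f\}}\gamma_g\tau_{w,g}\Big).
\]
Here $\gamma_g=0$ if $g\notin A$, and always $|\gamma_g|\le2\log(1/\eta)$. If $f\in E'$, put
\[
r_w(s)=\tilde b_w(\tau_{w,f}=s)/\pi_f(s)\le1/\eta,\qquad \theta_w=\log\big(r_w(1)/r_w(0)\big).
\]
Multiply all these $\gamma_g$ by a parameter that runs from $0$ to $1$. Then $\theta_w$ starts at $0$ and has derivative $\sum_g\gamma_gC_{fg}/C_{ff}$, where $C$ is the covariance matrix of a tilted law. By Lemma~\ref{lem:dominance},
\[
|\theta_w|\le\max_{g\in\partial w\setminus\{f\}}|\gamma_g| .
\]
If $f\in A$, the field passed on to the parent of $w$ satisfies
\[
|\gamma_f|=\Big|\log\frac{\eta+(1-\eta)r_w(1)}{\eta+(1-\eta)r_w(0)}\Big|\le(1-\eta^2)|\theta_w| ,
\]
since $z\mapsto\log(\eta+(1-\eta)e^z)$ has slope at most $1-\eta^2$ on $\{e^z\le1/\eta\}$. Iterating from depth $t$ gives $|\theta_u|\le\zeta$. As $\sum_s\pi_e(s)r_u(s)=1$, it follows that $\max_sr_u(s)\le\exp(\zeta)$. The two sides of $e$ are conditionally independent, so the conditional mean of $\Gamma_e$ is
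\[
\eta+(1-\eta)\sum_sr_u(s)\,\tilde b_v(\tau_{v,e}=s)\le\exp(\zeta).
\]
Hence $\log Z_{E'}\le\zeta|E|+c_t(G)\log(1/\eta)$, and \eqref{eq:gibbs} completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $\liminf_{n}\frac1n\Ent(H^*\mid G)\ge\E\Psi(q_{\partial o})$.
\end{proposition}

\begin{proof}
We compute $\Ent(G,H^*)$ and bound $\Ent(G)$ from above. The number of $2$-regular graphs on $m$ given vertices lies between $(m-1)!/2$ and $m!$. Therefore
\begin{equation}\label{eq:joint}
\Ent(G,H^*)=\log\binom nm+\log m!+\Big(\binom n2-m\Big)h(\lambda/n)+O(\log n)=\frac{\bar d}2n\log n+c_0n+o(n),
\end{equation}
where $c_0=h(\delta)+\delta\log\delta-\delta+\frac\lambda2(1-\log\lambda)$.

\emph{Types.} Fix $k\ge1$. All directed edges have the same $0$-type. The $(j+1)$-type of $u\to v$ is the symbol $*$ if $u$ has more than $k$ neighbors other than $v$. Otherwise it is the multiset of the $j$-types of the edges $w\to u$ with $w\ne v$. Colors are ignored, and \emph{type} will mean $k$-type. There are finitely many types. By induction, the $(j+1)$-type determines the $j$-type. So the types of the edges into a vertex determine the types of the edges out of it.

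On the limiting tree, let $\Theta_o$ be the ordered list of the types into $o$, and let $D$ be its length. Let $\Theta_\te$ be the ordered pair of types of the two orientations of $\te$.

\emph{Counting.} Let $N_v(s,s')$ be the number of neighbors $u$ of $v$ such that $v\to u$ has type $s$ and $u\to v$ has type $s'$. Put $M=\sum_vN_v$. Given the matrices $(N_v)$, create $N_v(s,s')$ half-edges with label $(s,s')$ at each $v$, and pair labels $(s,s')$ with labels $(s',s)$. Each simple graph with these matrices arises from $\prod_{v,s,s'}N_v(s,s')!$ pairings. So the number of such graphs is at most
\[
\frac{\prod_{s<s'}M(s,s')!\ \prod_s(M(s,s)-1)!!}{\prod_{v,s,s'}N_v(s,s')!}.
\]
The vertices are exchangeable, so Stirling's formula gives
\[
\Ent(G)\le n\Big(\Ent(N_1)-\E\sum_{s,s'}\log N_1(s,s')!\Big)+\frac12\sum_{s,s'}\E\big[M(s,s')(\log M(s,s')-1)\big]+O(\log n).
\]
By Lemma~\ref{lem:coupling}, $N_1$ converges in law to $N_o$. All its moments are bounded, so the expression in parentheses converges to its value on the tree. That value is $\Ent(\Theta_o)-\E\log D!$. Indeed, $\Theta_o$ determines the ordered list of type pairs at $o$, and given $N_o$ this list is uniform among $D!/\prod_{s,s'} N_o(s,s')!$ arrangements. Next, $M(s,s')/n\to\bar d\,\Prob(\Theta_\te=(s,s'))$ in $L^2$, and $\E\sum_{s,s'}M(s,s')=\bar dn+O(1)$. Hence
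\begin{equation}\label{eq:EntG}
\Ent(G)\le n\Big[\Ent(\Theta_o)-\E\log D!+\frac{\bar d}2\big(\log(\bar dn)-1-\Ent(\Theta_\te)\big)\Big]+o(n).
\end{equation}

\emph{Cancellation.} Let $h_P$ and $h_Q$ be the entropies of the type under $P$ and $Q$, and put $R=2\delta h_P+\lambda h_Q$. Given the colors, the entries of $\Theta_o$ are independent, and so are those of $\Theta_\te$. The chain rule gives
\begin{align*}
\Ent(\Theta_o)&=\Ent(\sigma_{\partial o})+R-\Ent(\sigma_{\partial o}\mid\Theta_o),\\
\tfrac{\bar d}2\Ent(\Theta_\te)&=\tfrac{\bar d}2h(2\delta/\bar d)+R-\tfrac{\bar d}2\Ent(\sigma_\te\mid\Theta_\te).
\end{align*}
A list of $D$ colors, of which $j$ are blue, has probability $e^{-\lambda}\lambda^j/D!$ times $1-\delta$ if $j=D$, or times $2\delta$ if $j=D-2$. Thus
\[
\Ent(\sigma_{\partial o})-\E\log D!=\lambda-\lambda\log\lambda+h(\delta)-\delta\log2 .
\]
Also $\bar d\,(\log\bar d-h(2\delta/\bar d))=2\delta\log(2\delta)+\lambda\log\lambda$. When we substitute these into \eqref{eq:EntG}, $R$ cancels and the explicit terms add up to $\frac{\bar d}2\log n+c_0$. Subtracting the result from \eqref{eq:joint} gives
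\[
\liminf_n\frac1n\Ent(H^*\mid G)\ge\Ent(\sigma_{\partial o}\mid\Theta_o)-\frac{\bar d}2\Ent(\sigma_\te\mid\Theta_\te).
\]
The first term is at least $\Ent(\sigma_{\partial o}\mid T)$, which equals $\E\Phi(q_{\partial o})$ because \eqref{eq:root} is a tilted law. As $k\to\infty$, the $\sigma$-fields generated by $\Theta_\te$ increase to the one generated by the two unordered trees at $\te$. So $\Ent(\sigma_\te\mid\Theta_\te)\to\E h(q_\te)$ by martingale convergence. Now apply \eqref{eq:typical}.
\end{proof}

\subsection{The equality case}

The tree $T$ is a local limit of uniformly rooted finite graphs, so it is unimodular. The same is true of any marked version obtained as such a limit. In particular, a property that holds almost surely at the root holds almost surely at every vertex \cite[Lemma~2.3]{AL}. Call an edge $e$ of $T$ \emph{undecided} if $0<q_e<1$.

\begin{lemma}\label{lem:nolines}
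Almost surely, no component of the graph of undecided edges is a two-way infinite path.
\end{lemma}

\begin{proof}
Call a limiting message \emph{free} if it lies in $(0,\infty)$. An edge is undecided exactly when both of its messages are free. The support of \eqref{eq:root} is invariant under permuting the edges with free incoming messages. So if a vertex has an undecided edge, then all of its edges with free incoming messages are undecided.

For the tree below an edge, let $R_0$ be the event that the upward message on that edge is free. Let $R_{j+1}$ be the event that $R_0$ holds, exactly one child edge has a free upward message, and $R_j$ holds for that child edge. If a path as in the lemma passes through $o$, then some edge at $o$ satisfies every $R_j$. It therefore suffices to prove that $\Prob(R_j)\to0$ for both colors.

By \eqref{eq:change}, the event $R_0$ has positive probability for both colors or for neither, and we may assume the former. Label each edge by its color and by whether its upward message is zero, free or infinite. The label of an edge is determined by its color and the labels of its child edges. Given the latter, the subtrees are independent, and each is conditioned only on its own label. Hence
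\[
\Prob(R_j\mid R_0,\text{ color})\le\Big(\max_{c}\,\Prob(R_1\mid R_0,\text{ color }c)\Big)^j .
\]
On $R_1$, either no input is infinite and $a>0$, or exactly one input is infinite. In both cases the output remains free if we add one more blue child with a free message. If the original list of labels has positive probability, so does the enlarged one, and it lies in $R_0\setminus R_1$. The maximum above is therefore less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Mark each edge of $G$ by $(\sigma_e,p_e)$, and root the graph at a uniform vertex. The marks lie in a compact set. So every subsequence has a further subsequence along which the marked graph converges locally in law, to a limit $(T,\sigma,p)$. We work along such a subsequence. For finite $n$, each $p_e-\sigma_e$ is orthogonal to all functions of $G$. Testing against functions of finite balls and passing to the limit gives
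\[
\E[p_{\partial o}\mid T]=\E[\sigma_{\partial o}\mid T]=q_{\partial o}.
\]

Apply Proposition~\ref{prop:upper} to the law of $H^*$ given $(G,W)$, and take expectations. Lemma~\ref{lem:coupling} gives $\E c_t(G)=o(n)$. Let $n\to\infty$, then $t\to\infty$, then $\eta\to0$. Since $\Psi$ is continuous and bounded by the degree, we obtain $\limsup\frac1n\Ent(H^*\mid G,W)\le\E\Psi(p_{\partial o})$. Also $\Ent(H^*\mid G)\le\Ent(H^*\mid G,W)+o(n)$. With Proposition~\ref{prop:lower} and Jensen's inequality, this gives
\[
\E\Psi(q_{\partial o})\le\liminf\frac1n\Ent(H^*\mid G)\le\limsup\frac1n\Ent(H^*\mid G)\le\E\Psi(p_{\partial o})\le\E\Psi(q_{\partial o}).
\]
This proves the entropy formula. It also shows that $\E[\Psi(p_{\partial o})\mid T]=\Psi(q_{\partial o})$ almost surely.

By Lemma~\ref{lem:concave}, applied conditionally on $T$, one of the alternatives (a) and (b) holds at $o$. By unimodularity the same is true at every vertex. Suppose that $p_e\ne q_e$ for some edge $e$. Then each endpoint of $e$ has exactly one other undecided edge, and $p\neq q$ on that edge too. Continuing in both directions, we find a component of undecided edges that is a two-way infinite path. This is excluded by Lemma~\ref{lem:nolines}, so $p=q$ almost surely.

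It follows that $\frac1n\E\sum_e|p_e-q_e^t|\to\frac{\bar d}2\,\E|q_\te-q^t_\te|$. The limit does not depend on the subsequence, and it tends to $0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $\hat H$ is a deterministic function of $G$ and that $\hat H\subseteq G$. Apply Theorem~\ref{thm:local} with $W=\ind\{\ell(H^*,\hat H)\le\ell^*-\eta\}$. Conditioning on $(G,W)$ gives
\begin{align*}
m(\ell^*-\eta)\,\E W\ge\E\big[W\,|H^*\Delta\hat H|\big]&\ge\E\Big[W\sum_e\min\{p_e,1-p_e\}\Big]\\
&\ge\E\Big[W\sum_e\min\{q^t_e,1-q^t_e\}\Big]-\E\sum_e|p_e-q^t_e| .
\end{align*}
By Lemma~\ref{lem:coupling} and \eqref{eq:bayes}, $\frac1m\sum_e\min\{q^t_e,1-q^t_e\}$ converges in $L^1$ to $\ell_t\ge\ell^*$. Hence
\[
\eta\limsup_n\E W\le\limsup_n\frac1m\,\E\sum_e|p_e-q_e^t| .
\]
The right side tends to $0$ as $t\to\infty$.
\end{proof}

\section{Analysis of the recursion}\label{sec:thresholds}

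Put $\alpha=\sqrt a$, and recall that $\beta=\sqrt{2\delta\lambda}$. Then $\alpha+\beta=\sqrt{\lambda/\lambda_c}$. Consider one step of \eqref{eq:RDE} on a red edge, at a time $t\le\infty$. Let $U$ be the reciprocal of the red input, let $\mathbf Y=(Y_{(1)},\dots,Y_{(N)})$ be the blue inputs, and put $S=s_1(\mathbf Y)$. The reciprocal of the output is
\begin{equation}\label{eq:U}
U^+=\frac{aU+S+Us_2(\mathbf Y)}{1+US}\le aU+S ,
\end{equation}
where the inequality uses $s_2(\mathbf Y)\le S^2$. Let $B_t=\E X_t^{-1/2}$ and $B=B_\infty$. Since $\E[1/X_t]\le1/\kappa$, we have $B_t\le\kappa^{-1/2}$ and $B_t\to B$. By \eqref{eq:change} and the inequality $\min\{1,z\}\le\sqrt z$,
\begin{equation}\label{eq:B}
\lambda\,\E\sqrt{Y_t}=\beta B_t,\qquad \ell_t\le B_t^2,\qquad\ell^*\le B^2 .
\end{equation}

\subsection{The two thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
By \eqref{eq:U} we have $\sqrt{U^+}\le\alpha\sqrt U+\sum_i\sqrt{Y_{(i)}}$. Taking expectations gives $B_{t+1}\le(\alpha+\beta)B_t$. This proves the bound on $\ell_t$, and shows that $\ell^*=0$ for $\lambda<\lambda_c$.

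Let $\lambda=\lambda_c$, and suppose that $B>0$. Then $\Prob(Y>0)>0$ by \eqref{eq:B}. So at time $t=\infty$, with positive probability, two blue inputs are positive and the bound on $\sqrt{U^+}$ is strict. This gives $B<(\alpha+\beta)B=B$, a contradiction. Hence $\ell^*=0$.

Adding independent edges to $G$ increases $\lambda$, so Theorem~\ref{thm:main} implies that $\ell^*$ is nondecreasing in $\lambda$. Theorem~\ref{thm:critical}, proved below, then gives $\ell^*>0$ for all $\lambda>\lambda_c$.

Suppose that $a<1$. With positive probability, the first $t$ generations below a red edge form a path, and then $X_t=\kappa a^{-t}$. For large $t$ this exceeds $1$, so $\ell^*\le\ell_t<1$.

Suppose that $a\ge1$. The polynomial $a+s_2-s_1$ is multilinear. At a corner of $[0,1]^d$ with $j$ ones it equals $a+\binom j2-j\ge a-1\ge0$. So $F$ maps $[0,1]^d$ into $[0,1]$. As $\kappa^2=2\delta(1-\delta)/a\le1/2$, all messages lie in $[0,1]$. Therefore $\ell^*=1$.
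\end{proof}

\subsection{The error just above $\lambda_c$}

In this subsection $\lambda=(1+\eps)\lambda_c$ with $\eps$ small, and implicit constants depend only on $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:critical} for $\delta=1$]
Here $a=0$ and $\beta=\sqrt{1+\eps}$. Let $g(u)=u/(1+u)$ and $A_t=\E g(1/X_t)$. Since $g$ is concave and increasing and $1/X_t$ is a supermartingale, $A_t$ is nonincreasing. Equation \eqref{eq:change} gives $\lambda\E g(Y_t)=\beta A_t$. From $g(S)\ge\sum_ig(Y_{(i)})(1-g(S-Y_{(i)}))$ and the Mecke formula, we get $\E g(S)\ge\beta A_t(1-\E g(S))$. By \eqref{eq:U}, $U^+\ge S/(1+US)$, so $g(U^+)\ge(1-g(U))g(S)$. Thus
\[
A_t\ge A_{t+1}\ge(1-A_t)\frac{\beta A_t}{1+\beta A_t}.
\]
By induction $A_t>0$, and then $A_t\ge(\beta-1)/(2\beta)$. Since $\min\{1,uu'\}\ge g(u)g(u')$, we obtain $\ell^*\ge A_\infty^2=\Omega(\eps^2)$.

The upper bound is the one given by the pruning algorithm of \cite{GSXYfactor}. Let $z=\Prob(X<\infty)$. A red message is finite only if some blue input is positive. A blue message is positive only if one of its two red inputs is finite. So $z\le\lambda(2z-z^2)$, which gives $z\le2\eps$ and $\ell^*\le z^2\le4\eps^2$.
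\end{proof}

From now on $\delta<1$, so $a$ stays bounded away from $0$ and $1$. Define a measure $\mu_t$ on $\mathbb R$, of total mass $B_t$, by
\[
\mu_t(f)=\E\big[X_t^{-1/2}f(\log X_t);\,X_t<\infty\big]=\frac\lambda\beta\,\E\big[Y_t^{1/2}f(\log Y_t);\,Y_t>0\big].
\]
The two expressions agree by \eqref{eq:change}. Write $\mu=\mu_\infty$. Using the first expression for $\xi>R$ and the second for $\xi<-R$ gives
\begin{equation}\label{eq:tail}
\mu(\{|\xi|>R\})\le(1+1/\kappa)e^{-R/2}.
\end{equation}
We first show that the bound $\ell^*\le B^2$ is nearly tight.

\begin{lemma}\label{lem:lB}
If $R\ge1$ and $(1+1/\kappa)e^{-R/2}\le B/4$, then $\ell^*=\Omega(B^2/R^2)$.
\end{lemma}

\begin{proof}
Let $\bar x\in(0,\infty]$ be a median of $X$. Then $\E[X^{-1/2};X>\bar x]\le\frac12\bar x^{-1/2}\le\E[X^{-1/2};X\le\bar x]$, so the last quantity is at least $B/2$. By \eqref{eq:tail} and the pigeonhole principle, there is an interval $I=[y,2y]$ with $y\le\bar x$ such that
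\[
w:=\E[X^{-1/2};X\in I]=\Omega(B/R).
\]
Then $\Prob(X\in I)\ge w\sqrt y$, and $\lambda\Prob(Y\in I)\ge\beta w/\sqrt{2y}$ by \eqref{eq:change}. So, with probability $\Omega(w/\sqrt y)$, the red input is at least $\bar x$ and some blue input lies in $I$. The ratio $s_2/s_1$ is nondecreasing in each input, so on this event $U^+\ge y/2$. If an independent copy $X'$ also lies in $I$, then $U^+/X'\ge1/4$. Hence $\ell^*=\Omega(w^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical} for $\delta<1$]
Put $K=\pi\log(1+r)/\sqrt{r\eps}$. We will prove that
\begin{equation}\label{eq:Bbounds}
\Omega(\eps^3e^{-K/2})\le B\le O(\eps^{-2}e^{-K/2}).
\end{equation}
The theorem then follows from \eqref{eq:B} and Lemma~\ref{lem:lB} with $R=O(K)$.

\emph{The linear operator.} Note that $\beta/\alpha=r$ and $\alpha+\beta=\sqrt{1+\eps}$. Put $\Lambda=\log(1/a)=2\log(1+r)+O(\eps)$, and define
\[
\cL\varphi(\xi)=\alpha\,\varphi(\xi+\Lambda)+\beta\,\varphi(-\xi).
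\]
For small $\omega>0$, choose $\phi=O(\omega)$ with $\beta\sin2\phi=\alpha\sin\omega\Lambda$, and let $\psi(\xi)=\cos(\omega\xi+\phi)$. Then $\cL\psi=\rho\psi$, where
\[
\rho=\alpha e^{i\omega\Lambda}+\beta e^{-2i\phi}=\alpha\cos\omega\Lambda+\beta\cos2\phi=\sqrt{1+\eps}\,\Big(1-\frac{\omega^2\Lambda^2}{2r}\Big)+O(\omega^4).
\]
We use the two frequencies $\omega_\pm=(1\pm\sqrt\eps)\sqrt{r\eps}/\Lambda$. They give
\[
\rho=1\mp\eps^{3/2}+O(\eps^2),\qquad \frac{\pi}{2\omega_\pm}=K+O(1).
\]

\emph{Upper bound.} Take $\omega=\omega_+$. Let $J$ be the interval around $0$ on which $\psi\ge2\omega$. Its endpoints are $\pm K+O(1)$. Let $\varphi=\psi$ on $J$ and $\varphi=2\omega$ elsewhere. Since $|\varphi'|\le\varphi/2$, the function $g(u)=\sqrt u\,\varphi(-\log u)$, with $g(0)=0$, is nondecreasing, and $g(u)/u$ is nonincreasing. So $g$ is subadditive, and \eqref{eq:U} at $t=\infty$ gives
\[
\mu(\varphi)=\E g(U^+)\le\E g(aU)+\lambda\,\E g(Y)=\mu(\cL\varphi).
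\]
There is $K_0=K-O(1)$ such that $\xi$, $\xi+\Lambda$ and $-\xi$ all lie in $J$ whenever $|\xi|\le K_0$. For such $\xi$ we have $\varphi-\cL\varphi=(1-\rho)\varphi\ge2\omega(1-\rho)=\Omega(\eps^2)$. For all other $\xi$ we have $\cL\varphi-\varphi\le2$. Therefore
\[
\Omega(\eps^2)\,\mu([-K_0,K_0])\le2\mu(\{|\xi|>K_0\})=O(e^{-K/2})
\]
by \eqref{eq:tail}. This proves the upper bound in \eqref{eq:Bbounds}.

\emph{Lower bound.} Take $\omega=\omega_-$, so that $\rho>1$. Now let $\varphi=\max\{\psi+\omega,0\}$ where $|\omega\xi+\phi|\le\pi$, and $\varphi=0$ elsewhere. This function is $1$-Lipschitz and at most $2$. Its support is an interval $J\subseteq[-K_1,K_1]$, with $K_1=K+O(1)$. For $\xi\in J$, we have $\varphi\ge\psi+\omega$ at both $\xi+\Lambda$ and $-\xi$. Hence
\begin{equation}\label{eq:slack}
\cL\varphi\ge\rho\psi+(\alpha+\beta)\omega=\rho\varphi+(\alpha+\beta-\rho)\omega=\rho\varphi+\Omega(\eps^{3/2})\qquad\text{on }J.
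\end{equation}
Put $z=\eps^2e^{-K_1}$, and suppose for a contradiction that $B<\eps^2\sqrt z$. Then $B_t<\eps^2\sqrt z$ for all large $t$. At such times, Markov's inequality for $\sqrt U$ and $\sqrt S$ gives $\Prob(U>z)\le\eps^2$ and $\Prob(S>z)\le\beta\eps^2$. Consider the disjoint events
\[
\mathcal E_0=\{-\log U\in J,\ S\le z\},\qquad
\mathcal E_i=\{\log Y_{(i)}\in J,\ S-Y_{(i)}\le z,\ U\le z\}\quad(1\le i\le N).
\]
On each of them $US=O(\eps^2)$. The identity in \eqref{eq:U} then gives $U^+=aU(1+O(\eps^2))$ on $\mathcal E_0$, and $U^+=Y_{(i)}(1+O(\eps^2))$ on $\mathcal E_i$. We keep only the contributions of these events, and use the Mecke formula for the sum over $i$. By \eqref{eq:slack},
\[
\mu_{t+1}(\varphi)=\E\big[\sqrt{U^+}\,\varphi(-\log U^+)\big]\ge\int_J\big(\cL\varphi-O(\eps^2)\big)\,d\mu_t\ge\rho\,\mu_t(\varphi)
\]
for all large $t$.

It remains to check that $\mu_t(\varphi)>0$ for every $t$. The complete binary tree of depth $t$ has positive probability under $P_t$. Its message is the $t$-th iterate of $x\mapsto2x/(a+x^2)$, started at $\kappa$. This map is at most $a^{-1/2}$ and at least $\min\{x,1/x\}$. So it preserves $[1/M,M]$, where $M=\max\{a^{-1/2},\kappa,1/\kappa\}=O(1)$. For small $\eps$, the function $\varphi$ is positive on $[-\log M,\log M]$, and thus $\mu_t(\varphi)>0$.

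It follows that $\mu_t(\varphi)\to\infty$. This contradicts $\mu_t(\varphi)\le2B_t\le2\kappa^{-1/2}$. Hence $B\ge\eps^2\sqrt z$, which is the lower bound in \eqref{eq:Bbounds}.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

For constant $\lambda$ and $\delta$, the results above settle the questions of \cite{GSXY} on partial recovery, the optimal error and efficient algorithms. Several related questions are not answered here.
\begin{itemize}
\item The proof of Theorem~\ref{thm:local} uses compactness and gives no rate in $n$. We also have no rate for $\ell_t\to\ell^*$ in the intermediate phase.
\item Our estimator is an arbitrary edge set, as in \cite{GSXY}. If the output must be a $2$-regular graph with $m$ edges, the lower bound still applies, but the optimal error may be larger.
\item For a $k$-regular graph with $k\ge3$ planted on a proper subset of the vertices, the method breaks down. At a vertex of degree $k$ the analogue of $\Psi$ is $(1-k/2)h$, which is convex. A discontinuous transition and a computational gap both seem possible.
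\item For spanning $k$-factors the vertex laws are negatively correlated and have fixed weight, so their covariance matrices are diagonally dominant. We expect the entropy comparison to extend to these models and to their weighted versions, but we have not carried this out.
\end{itemize}

\appendix
\section{Coupling with the tree}\label{app:coupling}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
We first bound the number of planted cycles, as in \cite{GSXY}. A $2$-regular graph with $j$ cycles on $m$ given vertices corresponds to $2^j$ permutations, and there are $(m-1)!/2$ single cycles. So $H^*$ has more than $j$ cycles with probability at most $m2^{-j}$. We may therefore condition on an $H^*$ with at most $\log^2n$ cycles.

Explore from the two roots in breadth-first order, to depth $t+1$. The corresponding trees have expected size $n^{o(1)}$, so we may stop once $n^{1/4}$ vertices have been found. Call a vertex \emph{bad} if it lies on a red cycle of length at most $2t+3$, or within red distance $2t+3$ of a vertex already found. At any time there are $O(n^{1/4}\log n)$ bad vertices, and each root is bad when chosen with probability $o(1)$.

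When a vertex is processed, its new blue edges reach a bad vertex, or two vertices within red distance $2t+3$ of each other, with probability $O(n^{-3/4}\log n)$. Its numbers of other new blue neighbors inside and outside $V(H^*)$ are independent binomial variables. Up to the same error in total variation, they are $\Poi(\delta\lambda)$ and $\Poi((1-\delta)\lambda)$. If none of these failures occurs, the exploration agrees with that of two independent copies of $T$. Over at most $n^{1/4}$ steps, the total failure probability is $o(1)$.

The statement about $f_n$ follows by computing two moments, since the degrees have bounded moments of every order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.

\bibitem{AASV} Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong. Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. In \emph{STOC}, 2021.

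\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov. Finding a large hidden clique in a random graph. \emph{Random Structures Algorithms} 13, 1998.

\bibitem{BN} M.~Bayati and C.~Nair. A rigorous proof of the cavity method for counting matchings. arXiv:cond-mat/0607290, 2006.

\bibitem{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.

\bibitem{BD} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56, 1997.

\bibitem{CDL} Z.~Chen, S.~Dhara, and A.~Lonkar. Improved recovery of planted spanning trees and perfect matchings via noisy maximum likelihood. arXiv:2612.03335, 2026.

\bibitem{DWXY} J.~Ding, Y.~Wu, J.~Xu, and D.~Yang. The planted matching problem: sharp threshold and infinite-order phase transition. \emph{Probab. Theory Related Fields} 187, 2023.

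\bibitem{DJ} D.~Dong and V.~Jain. Optimal girth-dependent bounds for the Bethe approximation of the permanent. arXiv:2609.02017, 2026.

\bibitem{FWY} Z.~Fan, T.~L.~H.~Wee, and K.~Y.~Yang. Bayesian inference of planted matchings: local posterior approximation and infinite-volume limit. arXiv:2603.08542, 2026.

\bibitem{GSXY} J.~Gaudio, C.~Sandon, J.~Xu, and D.~Yang. Finding planted cycles in a random graph. arXiv:2511.04058, 2025.

\bibitem{GSXYfactor} J.~Gaudio, C.~Sandon, J.~Xu, and D.~Yang. Phase transitions in planted $k$-factor recovery. arXiv:2503.08984, 2025.

\bibitem{HL} Z.~Hou and J.~Liu. Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335, 2026.

\bibitem{MMS} E.~Marinari, R.~Monasson, and G.~Semerjian. An algorithm for counting circuits: application to real-world and random graphs. \emph{Europhys. Lett.} 73, 2006.

\bibitem{MMX} M.~Moharrami, C.~Moore, and J.~Xu. The planted matching problem: phase transitions and exact results. \emph{Ann. Appl. Probab.} 31, 2021.

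\bibitem{RU} T.~Richardson and R.~Urbanke. \emph{Modern Coding Theory}. Cambridge University Press, 2008.

\bibitem{Rock} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Salez} J.~Salez. The cavity method for counting spanning subgraphs subject to local constraints. arXiv:1103.3281, 2011.

\bibitem{SSZ} G.~Semerjian, G.~Sicuro, and L.~Zdeborov\'a. Recovery thresholds in the sparse planted matching problem. \emph{Phys. Rev. E} 102, 2020.

\bibitem{SZ} G.~Sicuro and L.~Zdeborov\'a. The planted $k$-factor problem. \emph{J. Phys. A} 54, 2021.

\bibitem{Vontobel} P.~O.~Vontobel. The Bethe permanent of a nonnegative matrix. \emph{IEEE Trans. Inform. Theory} 59, 2013.

\bibitem{Wagner} D.~G.~Wagner. Weighted enumeration of spanning subgraphs with degree constraints. \emph{J. Combin. Theory Ser. B} 99, 2009.

\bibitem{WJ} M.~J.~Wainwright and M.~I.~Jordan. Graphical models, exponential families, and variational inference. \emph{Found. Trends Mach. Learn.} 1, 2008.

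\end{thebibliography}

\end{document}
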